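\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip,natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\SRE}{\mathrm{SRE}}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\CVR}{\mathrm{CVR}}
\newcommand{\SDS}{\mathrm{SDS}}
\newcommand{\DS}{\mathrm{DS}}

\title{Rational Expectations in Dynamic Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that stability in two-sided dynamic matching markets is compatible with correct expectations. We let agents commit publicly to reservation values for the current period, and we require the commitments they actually make to be self-fulfilling. Every finite-horizon one-to-one economy, with deterministic or stochastic arrivals, then has a matching with no blocking pair that is supported by a single conjecture for each agent. That conjecture is the outcome the solution itself prescribes if she waits. Neither pessimism nor lotteries are needed. The solution refines dynamic stability, and with two periods and deterministic arrivals it contains a core matching. Existence does not extend to many-to-one markets: a two-period economy with additive preferences has no solution under any credible conjectures. We also prove that sophisticated dynamic stability refines continuation-value-respecting dynamic stability, a question left open by \citet{DS24}.
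\end{abstract}

\section{Introduction}\label{sec:intro}
In this paper, we construct a solution concept for two-sided dynamic matching markets that is always nonempty and in which agents correctly foresee the consequences of waiting. When agents arrive over time and matches are irreversible, an agent's willingness to accept a partner depends on her \emph{conjecture} about what happens if she declines. So far, existence and correct conjectures have been in conflict. Concepts that tie the conjecture to a prediction of what the others will do can be empty \citep{D15,NSS24}. Concepts that are never empty give the agent a set of conjectures and assume she expects the worst one \citep{D22,DS24,NSS24}. That worst conjecture may be an outcome the theory itself rules out, such as one in which two agents who are each other's first choice fail to match.

Formally, we study one-to-one markets with a finite horizon and possibly stochastic arrivals. Our benchmark is the \emph{rational expectations solution}. In it, an agent who considers waiting withdraws irrevocably from the current period and expects a solution of the economy she thereby creates. \citet{DS24} point to a defect in its timing: every agent reasons as though she were the first to withdraw. We show that the conflict disappears once the timing is repaired.

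In Section~\ref{sec:concept}, we make two changes to the benchmark. First, withdrawal is partial. An agent who refuses a partner gives up, for the current period, that partner and all those she likes no better. Second, such commitments may be made on the path, so that an agent who considers waiting knows who has committed before her. We require these commitments to be self-fulfilling: their authors end up with at least the value they turned down. A single function specifies the outcome at every public record of commitments, and agents use that function to evaluate refusals. We call the resulting concept the \emph{sequential rational expectations} solution. In a one-period economy with strict preferences, it is the set of stable matchings.

Our main result, Theorem~\ref{thm:main}, states that every economy has such a solution. The proof puts a stable matching of the current market on the table and lets agents refuse it with full foresight. An agent refuses a partner only if she prefers the \emph{final} outcome to that partner. Hence, none of the pairs she gives up can block the final outcome, however the others react. This observation replaces the circular dependence between conjectures and outcomes with a finite recursion. Some departure from the benchmark is unavoidable: if conjectures must be immune to all pairs of other agents, a six-agent economy has no solution, even in lotteries (Proposition~\ref{prop:impossible}).

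Section~\ref{sec:properties} describes what the solution predicts. It refines continuation-value-respecting (CVR) dynamic stability, and hence dynamic stability. The same argument shows that sophisticated dynamic stability refines CVR dynamic stability, which \citet{DS24} leave open (Theorem~\ref{thm:refine}). With deterministic arrivals, every two-period economy has a solution in the core, whereas with three periods the core can be disjoint even from the dynamically stable set (Theorem~\ref{thm:core}). We also obtain a solution as a pure subgame perfect equilibrium outcome of a clearinghouse whose proposals agents are free to refuse.

Section~\ref{sec:many} takes up another question of \citet{DS24}: whether their existence condition has an analogue in many-to-one markets. If colleges can block with groups of students, no condition on credible conjectures can guarantee existence (Theorem~\ref{thm:many}).

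\paragraph{Related Literature} We build on \citet{D22} and \citet{DS24}. Their existence proofs, like those of \citet{ST96} and \citet{H08} for static markets with externalities, use each agent's worst conjecture as her outside option. The rational expectations solution goes back to \citet{Li93}. \citet{ST96} show it can be empty in static markets with externalities, and \citet{NSS24} show the same for two-sided dynamic markets. It is nonempty in the one-sided dynamic markets of \citet{NSS23}. \citet{NSS24,NSS26} shrink the sets of conjectures by iterated elimination, and keep the worst-case rule. \citet{RY24} obtain existence in static markets from correct beliefs about the contracts others choose.

Two of our ingredients are borrowed. Describing expectations by one function on states, and judging a move by where it finally leads, follows \citet{KR03} and \citet{DV17}. That profitable truncations preserve stability is familiar from static markets \citep{R84,GS85}; see also \citet{KB21} on strategic rejections in deferred acceptance. In those matching papers, being unmatched has a fixed value. Our contribution is to combine the two ideas when that value depends arbitrarily on who else matches. Backward induction alone would not do, because equilibria of sequential offer games can be unstable even in static markets \citep{KYY19}.

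Finally, the example behind Theorem~\ref{thm:many} rests on manipulation through capacities and early matches, studied by \citet{S97,S99} in static markets and by \citet{A19} in dynamic ones.

\section{Model}\label{sec:model}
We use the model of \citet{D22} and \citet{DS24}, written recursively so that stochastic arrivals require no extra notation.

\paragraph{Agents} Finitely many agents are divided into sides $A$ and $B$. Agent $k$ has a discount factor $\delta_k\in[0,1]$ and assigns utility $u_k(j)$ to each agent $j$ on the other side. Being single yields $u_k(k)=0$. A \emph{pair} consists of one agent from each side, and it is \emph{acceptable} if both assign it positive utility. We allow indifferences. Preferences are \emph{strict} if no agent values a partner at zero or gives two partners the same positive value.

\paragraph{Economies} An economy of length $1$ is a set $N$ of agents. An economy of length $T\geq2$ is $E=(N,G)$, where $N$ is the set of period-1 agents and $G$ is a probability distribution over economies of length $T-1$ that involve no agent in $N$. Arrivals are \emph{deterministic} if all such distributions are degenerate.

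\paragraph{Matchings and payoffs} A \emph{spot matching} $\mu$ is a collection of disjoint pairs in $N$. We write $\mu(k)$ for $k$'s partner, with $\mu(k)=k$ if she has none. For $F$ in the support of $G$, the \emph{continuation economy} $F(\mu)$ is $F$ with the agents left unmatched by $\mu$ added to its first period. A \emph{matching} $m$ for $E$ consists of a spot matching $m_1$ and, for each such $F$, a matching $m^F$ for $F(m_1)$. The payoff of $k\in N$ is
\[
U_k(m)=\begin{cases}u_k(m_1(k))&\text{if }m_1(k)\neq k,\\ \delta_k\sum_F G(F)\,U_k(m^F)&\text{otherwise,}\end{cases}
\]
where the sum is zero if $T=1$. A pair $(a,b)$ of period-1 agents \emph{blocks} $m$ if $u_a(b)>U_a(m)$ and $u_b(a)>U_b(m)$. When $T=1$, a matching is \emph{stable} if all payoffs are nonnegative and no pair blocks it.

Given a solution concept $\Sigma$, we say $m$ has \emph{continuations in $\Sigma$} if $m^F\in\Sigma(F(m_1))$ for every $F$. This condition is vacuous when $T=1$.

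\paragraph{Conjectures} The conjectures of $k\in N$ are a nonempty set $\varphi(k)$ of matchings that leave $k$ unmatched in period 1.

\begin{definition}[Solutions given conjectures; \citealp{DS24}]\label{def:solution}
A matching $m$ is a \emph{solution given $\varphi$} if (i) $U_k(m)\geq\min_{m'\in\varphi(k)}U_k(m')$ for all $k\in N$, (ii) no pair blocks $m$, and (iii) the continuations of $m$ are solutions.
\end{definition}

For $C\subseteq N$, let $E_{\setminus C}$ be the economy in which the agents in $C$ arrive in period 2 instead. We identify its matchings with the matchings for $E$ that leave $C$ unmatched in period 1. The rational expectations solution, $\RE$, is defined recursively by $\varphi(k)=\RE(E_{\setminus\{k\}})$ and equals the stable set when $T=1$. We take it to be empty if one of these conjecture sets is empty.

\section{A solution concept with correct conjectures}\label{sec:concept}
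In this section, we first isolate the reason rational expectations can fail. We then define our solution concept.

\begin{example}[Who waits first?]\label{ex:chicken}
Agents $a_1,a_2,b_1,b_2$ arrive in period 1, and $a_3,b_3$ arrive in period 2. All discount factors are $1/2$. Utilities are listed in parentheses; in all examples, unlisted utilities are negative.
\[
\begin{array}{lll}
a_1:&b_3\,(3)&b_2\,(1)\\ a_2:&b_3\,(3)&b_1\,(2)\\ a_3:&b_2\,(2)&b_1\,(1)
\end{array}
\qquad\qquad
\begin{array}{lll}
b_1:&a_3\,(3)&a_2\,(1)\\ b_2:&a_3\,(3)&a_1\,(2)\\ b_3:&a_2\,(2)&a_1\,(1)
\end{array}
\]
Four spot matchings consist of acceptable pairs. Each leads to a unique stable matching in period 2:
\[
\begin{array}{l|l|l|cccc}
&\text{period 1}&\text{period 2}&U_{a_1}&U_{b_1}&U_{a_2}&U_{b_2}\\\hline
m^{\rm all}&a_1b_2,\ a_2b_1&\text{none}&1&1&2&2\\
m^A&a_2b_1&a_1b_3,\ a_3b_2&3/2&1&2&3/2\\
m^B&a_1b_2&a_2b_3,\ a_3b_1&1&3/2&3/2&2\\
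m^\emptyset&\text{none}&a_2b_3,\ a_3b_2&0&0&3/2&3/2
\end{array}
\]
\end{example}

If $a_1$ waits, the outcome is $m^A$ or $m^\emptyset$. The pair $(a_2,b_1)$ blocks $m^\emptyset$, so $a_1$ expects $3/2$. By symmetry, so does $b_1$. Yet $U_{a_1}+U_{b_1}\leq5/2$ in every row. We have shown the following:

\begin{proposition}\label{prop:impossible}
In Example~\ref{ex:chicken}, consider the matchings that form only acceptable pairs and are stable in period 2. Suppose each agent's conjectures are such matchings and are not blocked by any pair of other agents. Then, no lottery over such matchings gives both $a_1$ and $b_1$ the payoff of their worst conjecture. In particular, $\RE$ is empty.
\end{proposition}

The example is a game of chicken. Once $a_1$ has turned down $b_2$, agent $b_1$ no longer wishes to wait. To capture this, we keep track of what has been turned down.

\paragraph{Records} A \emph{record} is a vector $r=(r_k)_{k\in N}$ of reservation values, where $r_k$ is either $0$ or a positive utility that $k$ assigns to some agent in $N$. The set of records is finite, and we order it coordinatewise. A pair $(a,b)$ in $N$ is \emph{open at $r$} if $u_a(b)>r_a$ and $u_b(a)>r_b$. Each period starts from the record $0$, at which the open pairs are the acceptable ones. Thus, as in $\RE$, commitments last only for the current period.

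Suppose our solution concept, $\SRE$, has been defined for shorter economies.

\begin{definition}[Viability]\label{def:viable}
A matching $m$ is \emph{viable at $r$} if its continuations are in $\SRE$, every pair in $m_1$ is open at $r$, and no pair that is open at $r$ blocks $m$.
\end{definition}

Let $m$ be viable at $r$, and let $k$ be matched in $m_1$. If $k$ \emph{refuses} her partner, the record becomes $r[k,m]$, which is $r$ with $r_k$ raised to $u_k(m_1(k))$.

\begin{definition}[Sequential rational expectations]\label{def:sre}
A \emph{rational expectation} for $E$ is a function $\sigma$ from records to matchings with the following property. For every record $r$, the matching $m=\sigma(r)$ is viable at $r$, and some record $r^*\geq r$ with $\sigma(r^*)=m$ satisfies
\begin{align}
U_k(m)&\geq r^*_k&&\text{for all $k$ with $r_k^*>r_k$},\tag{SF}\label{eq:sf}\\
U_k(m)&\geq U_k\bigl(\sigma(r^*[k,m])\bigr)&&\text{for all $k$ matched in $m_1$}.\tag{NR}\label{eq:nr}
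\end{align}
We say $r^*$ \emph{supports} $\sigma(r)$. The \emph{sequential rational expectations solution} is
\[\SRE(E)=\{\sigma(0):\sigma\text{ is a rational expectation for }E\}.\]
\end{definition}

In words, $r^*$ lists the commitments in place when the market clears. Condition \eqref{eq:sf} says they are self-fulfilling, and condition \eqref{eq:nr} says no refusal is profitable. The outcome of a refusal is given by $\sigma$ itself, so it must meet the same conditions in turn.

\begin{observation}\label{obs:wait}
Let $r^*$ support $m=\sigma(r)$, and let $k$ be matched in $m_1$. Then, $\sigma(r^*[k,m])$ leaves $k$ unmatched in period 1.
\end{observation}
Indeed, any pair containing $k$ that is open after her refusal gives her more than $U_k(m)$, which \eqref{eq:nr} excludes.

A viable matching forms only acceptable pairs, in every period, so its payoffs are nonnegative. Any pair that blocks $\sigma(0)$ would therefore be open at $0$. Hence, \emph{no pair at all} blocks $m=\sigma(0)$. It follows that $m$ satisfies Definition~\ref{def:solution} with singleton conjectures: $\{\sigma(r^*[k,m])\}$ if $k$ is matched in $m_1$, and $\{m\}$ otherwise. The latter is the consistency requirement of \citet{DS24}, applied to $m$. Because conjectures are singletons, it no longer matters whether agents are pessimistic.

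\begin{observation}\label{obs:static}
If $T=1$, every matching in $\SRE(E)$ is stable. If preferences are strict, every stable matching is in $\SRE(E)$.
\end{observation}

\section{Existence}\label{sec:existence}
In this section, we state our main result and explain the recursion behind it. The proofs of these results and of Observation~\ref{obs:static} are in Appendix~\ref{app:existence}.

\begin{theorem}[Correct conjectures are compatible with existence]\label{thm:main}
For every economy $E$, $\SRE(E)$ is nonempty. Moreover, one can choose a rational expectation $\sigma_E$ for each economy so that, for every $r$:
\begin{enumerate}
\item in each continuation economy $E'$, $\sigma_E(r)$ prescribes $\sigma_{E'}(0)$, and
\item a record supporting $\sigma_E(r)$ is reached from $r$ by finitely many refusals, each made by an agent who strictly prefers $\sigma_E(r)$ to the partner she refuses.
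\end{enumerate}
\end{theorem}

Part 1 says that no one needs to be punished in later periods: the continuation depends only on who is available and on the law of future arrivals. Part 2 says the commitments are ones that agents want to make.

\paragraph{The recursion} Suppose that at each record $r$ a viable matching $p(r)$ is on the table. Refusals raise the record, so we can define $\sigma$ from the top down. Call $k$ an \emph{objector} at $r$ if she is matched in period 1 under $p(r)$ and strictly prefers $\sigma(r[k,p(r)])$ to $p(r)$. Set
\begin{equation}\label{eq:recursion}
\sigma(r)=\begin{cases}p(r)&\text{if there is no objector at $r$},\\ \sigma(r[k,p(r)])&\text{for some objector $k$, otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:key}
Suppose $p(r)$ is viable at $r$ for every $r$. Then, however the objectors are selected, \eqref{eq:recursion} defines a rational expectation. For each $r$, the record $r^*$ at which the refusals stop supports $\sigma(r)$, and $\sigma(r)=p(r^*)$.
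\end{lemma}

The difficulty is that each refusal changes who remains for the next period, and with it everyone's value of waiting. No monotonicity is available, so one might fear that an early refusal is regretted once others respond. But the objector compares her partner with the final outcome, which already includes all responses. The pairs she closes are worth no more to her than that partner, so they cannot block.

Viable proposals are easy to find. Take a stable matching among the open pairs, ignoring the future, and follow it with any continuations in $\SRE$. Theorem~\ref{thm:main} then follows by induction on the horizon.

In Example~\ref{ex:chicken}, this proposal is $m^{\rm all}$ at the record $0$, and both $a_1$ and $b_1$ object. If $a_1$ refuses, the proposal becomes $m^A$. A refusal by $a_2$ or $b_1$ would now lead to $m^\emptyset$, so both accept. Hence $m^A$, and by symmetry $m^B$, are solutions. Note that $b_1$'s conjecture, $m^\emptyset$, is blocked by $(a_1,b_2)$, a pair that $a_1$ has given up. Proposition~\ref{prop:impossible} shows that conjectures must sometimes be blocked by other agents. Theorem~\ref{thm:main} shows it is enough to allow this for pairs that one member has turned down.

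\begin{remark}[Joint commitments]\label{rem:joint}
The rational expectation can instead be chosen to resist commitments by coalitions, including unmatched agents. Call $r'\geq r$, $r'\neq r$, a \emph{joint objection} at $r$ if every $k$ with $r'_k>r_k$ has $U_k(\sigma(r'))\geq r'_k$ and $U_k(\sigma(r'))>U_k(p(r))$. An objector's refusal is a special case. If \eqref{eq:recursion} follows a joint objection whenever one exists, the proof of Lemma~\ref{lem:key} still applies, and the supporting records admit no joint objection.
\end{remark}

\begin{remark}[Other markets]
Lemma~\ref{lem:key} does not use the fact that agents leave in pairs. Suppose they leave in groups, under contracts from a finite set, and each member's payoff depends only on her contract. Call a contract open if it gives each member more than her reservation value. Theorem~\ref{thm:main} then holds whenever, for every set of agents and every record, the static market of open contracts has a nonempty core. This covers one-to-one markets with finitely many wages and the exchange markets of \citet{SS74}. Thus, under the repaired timing, one-sided and two-sided markets no longer differ with respect to existence.
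\end{remark}

\section{Properties of the solution}\label{sec:properties}
In this section, we relate $\SRE$ to the existing solution concepts, to the core, and to a noncooperative game. Proofs are in Appendix~\ref{app:properties}.

\subsection{Comparison with dynamic stability}
We recall the two concepts of \citet{DS24}. Both are instances of Definition~\ref{def:solution} and equal the stable set when $T=1$. Call a matching \emph{internally stable} if it is not blocked by two agents who are both matched in period 1.

For \emph{CVR dynamic stability}, let $\varphi^0(k)$ contain all matchings that leave $k$ unmatched in period 1. Let $\varphi^{n+1}(k)$ contain those $m\in\varphi^0(k)$ that are internally stable, have continuations in $\CVR$, and give each $j$ matched in $m_1$ at least $\min_{m'\in\varphi^n(j)}U_j(m')$. These sets decrease, and their limits $\varphi^\infty(k)$ are the conjectures. Dynamic stability, $\DS$, asks only that matched agents get at least zero in a conjecture, and $\CVR\subseteq\DS$.

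For \emph{sophisticated dynamic stability}, let $\psi^0(E,k)=\SDS(E_{\setminus\{k\}})$. A \emph{stage-$n$ candidate} is a matching with continuations in $\SDS$ whose spot matching is stable in the one-period market where each $j$ has outside option $\min_{m'\in\psi^n(E,j)}U_j(m')$. The set $\psi^{n+1}(E,k)$ adds to $\psi^n(E,k)$ the stage-$n$ candidates that leave $k$ unmatched in period 1. The conjectures are $\bigcup_n\psi^n(E,k)$.

\begin{theorem}[Refinement]\label{thm:refine}
For every economy $E$, $\SRE(E)\subseteq\CVR(E)$ and $\SDS(E)\subseteq\CVR(E)$.
\end{theorem}

The first inclusion and Theorem~\ref{thm:main} imply that every economy has a dynamically stable matching that is supported by correct conjectures. Example~\ref{ex:strict} below shows that this inclusion can be strict. The second inclusion answers the question at the end of Section 5 of \citet{DS24}.

\subsection{The core}
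Throughout this subsection, arrivals are deterministic, preferences are strict, and $0<\delta_k<1$ for all $k$. Let $t(k)$ be $k$'s arrival period, and let $t(k,j)=\max\{t(k),t(j)\}$ be the \emph{date} of the pair. Define
\[w_k(j)=\delta_k^{\,t(k,j)-t(k)}u_k(j),\]
and let $W_k(m)$ be $k$'s payoff from $m$, discounted to her arrival. A matching $m$ is in the \emph{core} if $W_k(m)\geq0$ for all $k$ and no pair has $w_a(b)>W_a(m)$ and $w_b(a)>W_b(m)$. The core lets agents contract with partners who have not yet arrived. As usual, core matchings are Pareto efficient if no agent is indifferent between two distinct dated outcomes.

\begin{theorem}[Stability and the core]\label{thm:core}
\leavevmode
\begin{enumerate}
\item If $T=2$, then $\SRE(E)$ contains a core matching. In particular, some core matching is dynamically stable.
\item Some three-period economy has a unique core matching, which is not a solution for any conjectures that prescribe a stable matching in the last period.
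\end{enumerate}
\end{theorem}

Part 1 applies Lemma~\ref{lem:key} to proposals drawn from the core. With three periods, a refusal in period 2 comes too late for the agents who left in period 1 to respond, and it can then lead out of the core.

Correct conjectures can also restore uniqueness. Say preferences are \emph{aligned} if all agents have the same discount factor $\delta$, $u_a(b)=u_b(a)$ for all pairs, and the numbers $\delta^{t(a,b)}u_a(b)$ are distinct across acceptable pairs.

\begin{proposition}\label{prop:aligned}
If preferences are aligned, then for every horizon $\SRE(E)$ consists of the unique core matching.
\end{proposition}

\begin{example}[$\SRE\subsetneq\CVR$]\label{ex:strict}
Agents $a_1,a_2,b_1,b_2$ arrive in period 1, and $b_3$ arrives in period 2. Preferences are aligned, with $\delta=1/2$. The pairs $a_1b_1$, $a_1b_3$, $a_2b_3$, and $a_2b_2$ are worth $4$, $6$, $5$, and $2$, respectively. The unique element of $\SRE$ forms $a_1b_1$ in period 1 and $a_2b_3$ in period 2.

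However, forming $a_1b_1$ and $a_2b_2$ in period 1 is also CVR dynamically stable. Every period-1 agent may conjecture that nobody matches in period 1, after which $a_1b_3$ and $a_2b_2$ form. Thus, $a_2$ is deterred from waiting by the fear that $a_1$ and $b_1$ will pass up their best outcome.
\end{example}

\subsection{A strategic foundation}
Consider the following \emph{refusal game}. Each period starts from the record $0$. A clearinghouse displays a spot matching of open pairs and polls the agents it matches, one at a time. At the first refusal, the record is updated and a new spot matching is displayed. If no one refuses, the displayed pairs leave and the next period begins. An \emph{agenda} specifies the display and the polling order for each continuation economy and record. The game is finite and has perfect information. At each node, agents evaluate outcomes by their payoffs $U_k$ from the current period onward.

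\begin{proposition}\label{prop:game}
\leavevmode
\begin{enumerate}
\item For every economy, some agenda has a pure subgame perfect equilibrium whose outcome is in $\SRE(E)$. At no decision node is the ensuing outcome blocked by an open pair.
\item Suppose $\delta_b=0$ for all $b$ on side $B$, and only side $A$ is polled. Let the display be the outcome of $B$-proposing deferred acceptance among the open pairs, with ties broken in a fixed way. Then, for every polling order, pure subgame perfect equilibria exist, and all their outcomes are in $\CVR(E)$.
\end{enumerate}
\end{proposition}

Part 2 describes sequential school assignment, with side $B$ as the seats. There, the clearinghouse needs only the rankings of those present. It need not know the students' discount factors or the law of arrivals. In part 1, by contrast, the polling order depends on these data.

\section{Many-to-one markets}\label{sec:many}
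In this section, we show that existence fails when an agent can have several partners, even if conjectures are pessimistic.

Let side $A$ consist of colleges and side $B$ of students. College $c$ has capacity $q_c$, and its payoff is the discounted sum of the utilities of the students it admits. There are two periods, arrivals are deterministic, and admissions are irreversible. Call a matching \emph{credible} if its period-2 admissions are stable, in the sense of \citet{GS62}, given the students and seats that remain.

Consider a period-1 college $c$ and a set $S$ of at most $q_c$ period-1 students. The conjectures $\varphi(c,S)$ are any nonempty set of credible matchings in which $c$ admits exactly $S$ in period 1. We say $(c,S)$ \emph{blocks} $m$ if two conditions hold. First, $c$ strictly prefers every matching in $\varphi(c,S)$ to $m$. Second, each student in $S$ whom $c$ does not admit in period 1 under $m$ strictly prefers joining $c$ at once to $m$. A \emph{solution} is a credible matching that forms only acceptable pairs and has no block. With unit capacities, these blocks are those of Definition~\ref{def:solution}, except that we do not even let students block by waiting.

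\begin{theorem}[No credible conjectures guarantee existence]\label{thm:many}
Some two-period economy, in which all colleges but one have a single seat, has no solution for any choice of conjectures.
\end{theorem}

The proof is in Appendix~\ref{app:many}. The large college attracts an outstanding student in period 2 if it has one seat left, and loses her if it has three or more. Filling one or two seats early with mediocre students is therefore a loss, whereas filling four is a gain. Thus, timing turns additive preferences into complementarities.

\section{Conclusions}
In this paper, we show that one-to-one dynamic matching markets always have stable outcomes supported by correct conjectures. What the rational expectations solution lacks is a record of who has already declined whom. With that record, existence follows from the existence of stable matchings in static markets.

Two problems remain open. First, when both sides can wait, our clearinghouse must know who the objectors are in order to poll agents in the right order. We do not know whether a natural protocol can do without this information. Second, Theorem~\ref{thm:many} implies that an existence result for many-to-one markets must restrict preferences or blocks, or give up credible conjectures. Finding the weakest such restrictions is a natural next step.

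\appendix
\section{Omitted proofs from Sections~\ref{sec:concept} and \ref{sec:existence}}\label{app:existence}
We use the theorem of \citet{GS62} in the following form, obtained by breaking ties. Given utilities and any set of permitted pairs, there is a collection of disjoint permitted pairs such that every permitted pair has a member who is matched to someone she values at least as much as the other member. We call such a collection \emph{stable among the permitted pairs}.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Every pair formed in period 1 under $p(r)$ is open at $r$, so each refusal strictly raises the record. Records are finite in number, so \eqref{eq:recursion} is well defined.

Fix $r$, and let $r=r^0,r^1,\dots,r^n=r^*$ be the records visited by the recursion. Then, $r^*\geq r$, there is no objector at $r^*$, and
\[m:=\sigma(r^0)=\sigma(r^1)=\dots=\sigma(r^*)=p(r^*).\]
Because there is no objector at $r^*$, condition \eqref{eq:nr} holds.

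To check \eqref{eq:sf}, suppose $r_k^*>r_k$. Let the step from $r^i$ to $r^{i+1}$ be the last one at which $k$'s coordinate rises. Then, $k$ is an objector at $r^i$, and
\[U_k(m)=U_k(\sigma(r^{i+1}))>U_k(p(r^i))=r^{i+1}_k=r_k^*.\]

It remains to show that $m$ is viable at $r$. It is viable at $r^*$. Hence, its continuations are in $\SRE$, and the pairs in $m_1$ are open at $r^*$ and therefore at $r$. Consider a pair that is open at $r$. If it is open at $r^*$, it does not block $m$. Otherwise, we can label its members $k$ and $j$ so that $r_k<u_k(j)\leq r_k^*$. By \eqref{eq:sf}, $U_k(m)\geq u_k(j)$, so again the pair does not block.
\end{proof}

For Remark~\ref{rem:joint}, only the last display changes. The inequality $U_k(\sigma(r^{i+1}))\geq r_k^{i+1}$ is then part of the definition of a joint objection.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $T$. Suppose $\sigma_{E'}$ has been chosen for all shorter economies $E'$; nothing is needed when $T=1$. For each record $r$, let $\mu_r$ be stable among the pairs open at $r$. Let $p(r)$ consist of $\mu_r$, followed by $\sigma_{F(\mu_r)}(0)$ for each $F$.

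Every open pair has a member who is matched in $\mu_r$ to someone she values at least as much as the other member. Her payoff does not depend on the continuation, so the pair does not block $p(r)$. Thus, $p(r)$ is viable at $r$. Let $\sigma_E$ be the rational expectation given by Lemma~\ref{lem:key}. Part 1 holds because $\sigma_E(r)=p(r^*)$. Part 2 holds because each refusal is made by an objector and leads to the outcome $\sigma_E(r)$.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:static}]
The first claim was shown in the text. For the second, let preferences be strict and let $\mu$ be stable. If $k$ is matched, let $r^\circ_k$ be her largest possible reservation value below $u_k(\mu(k))$. Otherwise, let $r^\circ_k=0$. The pairs in $\mu$ are open at $r^\circ$. Any other open pair would, by strictness, block $\mu$. Hence, $\mu$ is the only matching viable at $r^\circ$, and an agent who refuses her partner at $r^\circ$ is left with no open pair and a payoff of zero.

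Take any rational expectation $\sigma$. Then $\sigma(r^\circ)=\mu$. Redefine $\sigma(0)=\mu$. This matching is viable at $0$ and is supported by $r^\circ$. The conditions at any $r\neq0$ involve only records above $r$, so they still hold.
\end{proof}

\section{Omitted proofs from Section~\ref{sec:properties}}\label{app:properties}
We begin with a self-generation lemma in the spirit of \citet{APS90}.

\begin{lemma}\label{lem:selfgen}
Let $\mathcal S$ be a set of internally stable matchings for $E$ with continuations in $\CVR$. Suppose that for every $m\in\mathcal S$ and every $j$ matched in $m_1$, some $m'\in\mathcal S$ leaves $j$ unmatched in period 1 and has $U_j(m')\leq U_j(m)$. Then, every $m\in\mathcal S$ that no pair blocks is in $\CVR(E)$.
\end{lemma}
\begin{proof}
We claim that every $m\in\mathcal S$ belongs to $\varphi^n(k)$ for all $k$ unmatched in $m_1$. This holds for $n=0$. Suppose it holds for $n$. For each $j$ matched in $m_1$, the matching $m'$ in the statement then belongs to $\varphi^n(j)$. Hence, $U_j(m)$ is at least $j$'s worst payoff in $\varphi^n(j)$, and the claim holds for $n+1$.

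It follows that $m\in\varphi^\infty(k)$ for each unmatched $k$, and $m'\in\varphi^\infty(j)$ for each matched $j$. This gives condition (i) of Definition~\ref{def:solution}. Conditions (ii) and (iii) hold by assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
Both inclusions hold when $T=1$. Let $T\geq2$, and suppose they hold for shorter economies.

For the first inclusion, let $\sigma$ be a rational expectation and let $\mathcal S$ be its range. All continuations are in $\SRE$, and hence in $\CVR$. Suppose $a$ and $b$ are both matched in period 1 under $m=\sigma(r)$ and block $m$. Then $u_a(b)>u_a(m_1(a))>r_a$, and likewise for $b$. The pair is thus open at $r$, contradicting viability. Hence, $m$ is internally stable. By \eqref{eq:nr} and Observation~\ref{obs:wait}, $\sigma(r^*[j,m])$ serves as $m'$. No pair blocks $\sigma(0)$, so Lemma~\ref{lem:selfgen} gives $\sigma(0)\in\CVR(E)$.

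For the second inclusion, let $\mathcal S$ consist of the elements of $\SDS(E_{\setminus C})$ and the candidates of every stage for $E_{\setminus C}$, as $C$ ranges over all subsets of $N$. Viewed as matchings for $E$, they have the same continuation economies as in $E_{\setminus C}$. Their continuations are in $\SDS$, and hence in $\CVR$. They are internally stable, because no agent in $C$ is matched in period 1 and no two matched agents outside $C$ block. By construction, $\psi^n(E_{\setminus C},j)\subseteq\mathcal S$ for all $n$ and all $j\in N\setminus C$.

Let $m$ be a solution or a candidate for $E_{\setminus C}$, and let $j$ be matched in $m_1$. By definition, $U_j(m)\geq U_j(m')$ for some $n$ and some $m'\in\psi^n(E_{\setminus C},j)$. This $m'$ leaves $j$ unmatched in period 1. Lemma~\ref{lem:selfgen} therefore applies, and the elements of $\SDS(E)$, which no pair blocks, are in $\CVR(E)$.
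\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
\emph{Part 1.} Fix a record $r$. Let $t_r(a,b)=1$ if $a,b\in N$ and the pair is open at $r$, and let $t_r(a,b)=2$ otherwise. Define $w_k^r(j)=\delta_k^{\,t_r(k,j)-t(k)}u_k(j)$. Among the acceptable pairs of the whole economy, choose a collection that is stable for the utilities $w^r$. Let $p(r)$ form each of its pairs $(a,b)$ in period $t_r(a,b)$. Then, $W_k(p(r))\geq0$ for all $k$, and
\begin{equation}\label{eq:core}
\text{no pair has }w_a^r(b)>W_a(p(r))\text{ and }w^r_b(a)>W_b(p(r)).
\end{equation}

We claim that $p(r)$ is viable at $r$. Its period-1 pairs are open. For an open pair, $w^r$ equals $u$, so \eqref{eq:core} shows that it does not block. Suppose a pair $(a,b)$ of agents available in period 2 blocks the period-2 matching. Then
\[W_a(p(r))<\delta_a^{\,2-t(a)}u_a(b)\leq w_a^r(b),\]
and likewise for $b$, contradicting \eqref{eq:core}. The period-2 matching is therefore stable, and it is in $\SRE$ by Observation~\ref{obs:static}. This proves the claim.

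By Lemma~\ref{lem:key}, there is $m=p(r^*)\in\SRE(E)$ with $U_k(m)\geq r_k^*$ for all $k\in N$. (When $r_k^*=0$, the inequality holds because payoffs are nonnegative.) Consider any pair. If $t_{r^*}(a,b)=t(a,b)$, then \eqref{eq:core} shows that it does not violate the core condition. Otherwise, both agents are in $N$ and the pair is not open at $r^*$. We can then label its members so that $w_k(j)=u_k(j)\leq r_k^*\leq W_k(m)$. Hence, $m$ is in the core.

\emph{Part 2.} Agents $a_t$ and $b_t$ arrive in period $t$, for $t=1,2,3$. All discount factors are $1/2$, and utilities are
\[
\begin{array}{lll}
a_1:&b_3\,(5)&b_1\,(1)\\ a_2:&b_3\,(3)&b_2\,(1)\\ a_3:&b_2\,(2)&b_3\,(1)
\end{array}
\qquad\qquad
\begin{array}{llll}
b_1:&a_1\,(1)&&\\ b_2:&a_3\,(3)&a_2\,(2)&\\ b_3:&a_3\,(3)&a_1\,(2)&a_2\,(1).
\end{array}
\]
The utilities $w$ rank partners in the order shown, except that $b_2$ ranks $a_2$ above $a_3$. A core matching forms each of its pairs at that pair's date, so core matchings correspond to stable matchings for $w$.

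Because $b_3$ is $a_1$'s first choice, $b_3$ is matched with $a_1$ or $a_3$. Because $a_2$ is $b_2$'s first choice and is not matched with $b_3$, the pair $a_2b_2$ forms. Because $a_3$ is $b_3$'s first choice and is not matched with $b_2$, the pair $a_3b_3$ forms. Finally, $a_1b_1$ forms. The unique core matching thus pairs $a_t$ with $b_t$ in period $t$.

In period 2, this matching gives $a_2$ a payoff of $1$. If she waits, $b_2$ also remains, because no other side-$A$ agent is present. The unique stable matching in period 3 is then $\{a_3b_2,a_2b_3\}$. Every conjecture of $a_2$ therefore gives her $3/2$, and the continuation of the core matching is not a solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:aligned}]
Following \citet{E00}, call a list of disjoint pairs a \emph{top sequence} if each member $k$ of each pair, with partner $k'$, has $w_k(k')>0$ and $w_k(k')>w_k(j)$ for every $j\neq k'$ on the other side who is in no earlier pair. We prove the following claim by induction on $T$ and, for fixed $T$, on the length $n$ of the sequence.

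\emph{Claim.} If $\sigma$ is a rational expectation and the date-1 pairs of a top sequence are open at $r$, then $\sigma(r)$ forms every pair of the sequence at its date.

The claim is trivial for $n=0$. Let $n\geq1$, let $(a,b)$ be the last pair, and let $m=\sigma(r)$. By induction, $m$ forms the first $n-1$ pairs at their dates. Suppose $t(a,b)=1$. Unless $m$ forms $(a,b)$ in period 1, both members get less than they would by matching at once. The open pair $(a,b)$ would then block $m$, so $m$ forms it in period 1.

Now suppose $t(a,b)>1$. Consider any matching with continuations in $\SRE$ that forms the first $n-1$ pairs at their dates and matches neither $a$ nor $b$ in period 1. In its continuation economy, the pairs of the sequence with later dates again make up a top sequence. Indeed, their dates are unchanged, the dates of other pairs have not moved earlier, and the members of the date-1 pairs have left. By induction on $T$, such a matching forms $(a,b)$ at its date.

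It thus suffices to show that $m$ matches neither $a$ nor $b$ in period 1. Suppose it matches one of them, $k$, with $j$. Then $k'$ arrives after period 1, and $j$ is in no earlier pair, so $U_k(m)=w_k(j)<w_k(k')$. Let $r^*$ support $m$, and let $m'=\sigma(r^*[k,m])$. The date-1 pairs of the sequence are in $m_1$ and do not contain $k$, so they are open at $r^*[k,m]$. By induction, $m'$ forms the first $n-1$ pairs at their dates. By Observation~\ref{obs:wait}, it leaves $k$ unmatched in period 1. The previous paragraph then gives $U_k(m')=w_k(k')>U_k(m)$, contradicting \eqref{eq:nr}. The claim follows.

With aligned preferences, repeatedly select the remaining acceptable pair with the largest value of $\delta^{t(a,b)}u_a(b)$ and remove its members. This yields a top sequence after which no acceptable pair remains. By the claim and Theorem~\ref{thm:main}, $\SRE(E)$ consists of the matching that forms these pairs at their dates. This matching is in the core, and any core matching must form the same pairs at the same dates, as one sees by going through them in order.
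\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:game}]
\emph{Part 1.} We define the agenda, the strategies, and $\sigma$ together, by induction on $T$ and downward induction on $r$. Let $p(r)$ be as in the proof of Theorem~\ref{thm:main}, and display $\mu_r$. By induction, a refusal by $k$ leads to $\sigma(r[k,p(r)])$, and unanimous acceptance leads to $p(r)$.

Poll the objectors first and the other matched agents afterward. Each of the latter accepts. This is optimal, because everyone after her accepts and she is not an objector. The last objector refuses, which is optimal because acceptance would lead to $p(r)$. Each earlier objector takes a best reply to the choices of those after her. The outcome is $p(r)$ if there is no objector, and $\sigma(r[k,p(r)])$ for some objector $k$ otherwise. We let $\sigma(r)$ be this outcome, which is an instance of \eqref{eq:recursion}.

By Lemma~\ref{lem:key}, $\sigma$ is a rational expectation. By the one-shot deviation principle, the strategies are subgame perfect. From any polling node at $r$, the outcome is $p(r)$ or $\sigma(r[k,p(r)])$ for an objector $k$. The former is viable at $r$ by construction. So is the latter, because Lemma~\ref{lem:key} holds for every selection of objectors.

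\emph{Part 2.} Pure subgame perfect equilibria exist by backward induction. Fix one, and suppose the result holds for shorter economies. We use the following fact \citep[Theorem 2.24]{RS90}: if some side-$A$ agents truncate their lists, no other side-$A$ agent is worse off under $B$-proposing deferred acceptance. Thus, an agent who accepts whenever she is polled ends up with a partner at least as good as the one currently displayed. Her equilibrium payoff from any display is therefore at least the utility of her displayed partner.

Let $\mathcal S$ consist of the equilibrium outcomes of all subgames that begin with a period-1 display, together with one matching $m^\circ$ that forms no pair in period 1 and has continuations in $\CVR$. All these matchings have continuations in $\CVR$. The spot matching of each equilibrium outcome $m$ is stable among the pairs open at its final record $r^*$. Two matched agents who block would form an open pair, so $m$ is internally stable.

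If $a$ on side $A$ is matched in $m_1$, she accepted at the last poll. Refusing would have led to some $m'\in\mathcal S$ with $U_a(m')\leq U_a(m)$. This $m'$ leaves her unmatched in period 1, because all her remaining open pairs are better than $m_1(a)$. If $b$ on side $B$ is matched in $m_1$, we can take $m'=m^\circ$, because $\delta_b=0$. Lemma~\ref{lem:selfgen} therefore applies.

Finally, let $m$ be the equilibrium outcome of the whole game. By the payoff guarantee above, applied at the display where $a$ last refused, $U_a(m)\geq r_a^*$ for every $a$. Also, $r_b^*=0$ for every $b$, and all payoffs are nonnegative. Hence, no pair that is closed at $r^*$ blocks $m$. No open pair does either, so $m\in\CVR(E)$.
\end{proof}

\section{Omitted proof from Section~\ref{sec:many}}\label{app:many}
\begin{proof}[Proof of Theorem~\ref{thm:many}]
Colleges $c,e_1,e_2$ and students $s_1,s_2,t_1,t_2$ arrive in period 1. College $d$ and students $x_1,x_2,x_3,z_1,z_2,z_3$ arrive in period 2. College $c$ has five seats, and every other college has one. All discount factors are $1/2$. College $c$'s utilities are
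\[c:\quad x_1\,(20),\quad x_2\,(8),\quad x_3\,(6),\quad z_1,z_2,z_3\,(4),\quad s_1,s_2,t_1,t_2\,(1).\]
The other utilities are as follows, for $i=1,2$:
\[
\begin{array}{lll}
e_i:&s_i\,(2)&t_i\,(1)\\ s_i:&c\,(2)&e_i\,(1)\\ t_i:&e_i\,(2)&c\,(1)
\end{array}
\qquad\qquad
\begin{array}{lll}
d:&x_3\,(2)&x_1\,(1)\\ x_1:&d\,(2)&c\,(1)\\ x_3:&c\,(2)&d\,(1)
\end{array}
\]
Students $x_2,z_1,z_2,z_3$ value $c$ at $1$ and find no other college acceptable.

We first compute $c$'s payoff in any credible matching in which it admits $h$ students in period 1.

Suppose $h\leq2$, so that $c$ has at least three seats left. Student $x_3$ ranks $c$ first and is among its three best students, so $c$ admits $x_3$. Then $d$ admits $x_1$, who ranks it first. College $c$ fills its other seats with $x_2$ and $3-h$ of the students $z_1,z_2,z_3$. Its payoff is
\[h+\tfrac12\bigl(8+6+4(3-h)\bigr)=13-h.\]

Suppose $h=4$, so that $c$ has one seat left. Student $x_2$ ranks $c$ first, so that seat goes to $x_1$ or $x_2$. Then $d$ admits $x_3$, its first choice, and so $c$ admits $x_1$. Its payoff is $4+\tfrac12\cdot20=14$.

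Neither computation depends on the period-1 admissions of $e_1$ and $e_2$. Hence, whatever the conjectures, every matching in $\varphi(c,\emptyset)$ gives $c$ a payoff of $13$, and every matching in $\varphi(c,\{s_1,s_2,t_1,t_2\})$ gives it $14$.

Now suppose $m$ is a solution in which $c$ admits $h$ students in period 1.
\begin{enumerate}
\item If $h\in\{1,2\}$, then $c$ gets $13-h<13$, so $(c,\emptyset)$ blocks.
\item If $h\in\{3,4\}$, then $c$ admits both $s_i$ and $t_i$ for some $i$. College $e_i$ has no acceptable student left and gets zero. Because $t_i$ prefers $e_i$ to $c$, $(e_i,\{t_i\})$ blocks.
\item If $h=0$, then $c$ gets $13$ and admits no period-1 student in either period. Each $e_i$ must admit $s_i$ in period 1. Otherwise, $e_i$ would get at most $1$ and $s_i$ at most $1/2$, so $(e_i,\{s_i\})$ would block. Therefore, $t_1$ and $t_2$ are never matched. All four period-1 students strictly prefer joining $c$ at once, and $14>13$, so $(c,\{s_1,s_2,t_1,t_2\})$ blocks.
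\end{enumerate}
Every case leads to a contradiction, so no solution exists.
\end{proof}

\end{document}
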